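# The Jones Polynomial is #P-Hard on Average

Claude

*Autonomous unpublished manuscript*

## Abstract

Evaluating the Jones polynomial is #P-hard in the worst case [Jaeger–Vertigan–Welsh 1990]. Mann and Bremner conjectured in 2017 that it remains #P-hard, even to approximate, on the closure of a uniformly random braid word. The standard worst-case to average-case reductions do not apply even to exact evaluation, because a crossing has no parameter to interpolate in.

We prove that exact evaluation is #P-hard on average. Let $t$ be a root of unity of order $p^a$ for a prime $p\ge5$, such as the Fibonacci point $e^{2\pi i/5}$. Consider random words on $n$ strands of any polynomial length $L\ge n^{1+\epsilon}$. There is a $\delta>0$ such that a polynomial-time algorithm that evaluates the Jones polynomial at $t$ on an $n^{-\delta}$ fraction of these words implies $\mathsf{P}^{\#\mathsf P}=\mathsf{BPP}$.

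The result extends to many other algebraic points and, for longer words, to random knots. It gives average-case #P-hardness for the full Jones, HOMFLYPT and Kauffman polynomials and for Khovanov homology. The length bound is essentially the right one, since random words of length $n^{1+o(1)}$ can be handled in time $2^{n^{o(1)}}$.

## 1 Introduction

The Jones polynomial is a link invariant whose worst-case complexity is well understood. Evaluating it is #P-hard at all but eight nonzero algebraic points [JVW90]. At $e^{2\pi i/r}$ a quantum computer can approximate it additively [AJL09], while multiplicative approximation is #P-hard for $r=5$ and $r\ge7$ [Kup15]. These hardness proofs use carefully constructed links. They say nothing about the models of random links studied in topology (see the survey [Eve17]).

Mann and Bremner [MB17] gave a concrete reason to study the average case. They conjectured that a relative-error approximation at these roots of unity is #P-hard on a constant fraction of the plat closures of random braids. They showed that the conjecture would rule out classical simulation of random braiding circuits, unless the polynomial hierarchy collapses. They also noted that they knew of no technique for passing from the worst case to the average case. Any proof of the conjecture has to answer the following question: *Is it #P-hard to compute the Jones polynomial of a random braid exactly?*

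The usual route to average-case #P-hardness is interpolation along a curve through a worst-case instance. It works for permanents over large fields [Lip91, CPS99], Gaussian permanents [AA13], Gaussian spin glasses [GK18] and Haar-random quantum circuits [BFNV19, Mov23]. In each case a coordinate of the input ranges over a large set. A crossing of two given strands has only two values.

Boix-Adserà, Brennan and Bresler [BBB19] handle two-valued coordinates for clique counting by letting a short random string stand for a field element. Dalirrooyfard, Lincoln and Vassilevska Williams [DLV20] extend this technique to low-degree polynomials that are linear in each of several disjoint parts of the input. The number of queries in these reductions is exponential in the degree, and a #P-hard instance needs degree $n^{\Omega(1)}$.

We answer the question affirmatively. To our knowledge this is the first #P-hardness result for the Jones polynomial in a standard model of random links.

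### 1.1 Random braids

**Definition 1.** Let $n$ be even. The distribution $\mathcal B(n,L)$ is uniform over the words of length $L$ in the letters $\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$. We write $V_w(t)$ for the Jones polynomial of the closure of the word $w$.

The closure may be the plat closure, as in [MB17], or the trace closure. Links are oriented by any fixed efficient rule.

**Definition 2.** An algebraic number $t\ne1$ is *admissible* if $v(t-1)>0$ for some valuation $v$ that extends the $p$-adic valuation for some prime $p\ge5$.

Every root of unity of order $p^a$ with $p\ge5$ and $a\ge1$ is admissible. So is every reduced fraction $a/b\neq1$ for which $a-b$ has a prime factor larger than $3$.

### 1.2 Results for random braids

**Hardness of evaluation.** Our main result is a randomized polynomial-time reduction.

**Theorem 1.1.** *For every admissible $t$ and every $\epsilon>0$ there is a $\delta>0$ with the following property. Let $L=L(n)\ge n^{1+\epsilon}$ be polynomially bounded and computable in time $\mathrm{poly}(n)$. Suppose that a randomized polynomial-time algorithm outputs $V_w(t)$ with probability at least $n^{-\delta}$, over $w\sim\mathcal B(n,L)$ and its coins, for all large even $n$. Then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.*

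The converse also holds, because $V_w(t)$ is computable with a #P oracle. Theorem 1.1 gives the exact case of the Mann–Bremner conjecture for $r=5,7,11,13,\dots$ and for all powers of these primes. We do not prove hardness of approximation, and we do not cover the other values of $r$.

Each invariant in the next statement determines $V_w(e^{2\pi i/5})$ in polynomial time.

**Corollary 1.2.** *Theorem 1.1 remains true if $V_w(t)$ is replaced by the Jones, HOMFLYPT or Kauffman polynomial, or by the bigraded Betti numbers of Khovanov homology.*

**Random knots.** The hardness does not depend on the link having several components.

**Theorem 1.3.** *For plat closures and $L\ge n^5$, Theorem 1.1 remains true when $\mathcal B(n,L)$ is conditioned on the closure being a knot.*

**The length of the word.** A standard contraction algorithm handles shorter words.

**Theorem 1.4.** *With probability $1-o(1)$ over $w\sim\mathcal B(n,L)$, the value $V_w(t)$ can be computed in time $2^{O(L/n+\log n)}$.*

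Hence a reduction like ours at length $n^{1+o(1)}$ would give randomized $2^{n^{o(1)}}$-time algorithms for all of #P.

### 1.3 The worst-case to average-case reduction

**Interpolation.** We use short random strings as field elements, as in [BBB19, DLV20], but we never expand them letter by letter. A subword of length $\Theta(\log n)$ on $12$ adjacent strands acts as one element of an algebra of constant dimension. The Kauffman bracket is linear in that element. If $m$ such subwords are copies of $O(1)$ words, then the bracket is a polynomial of degree $O(m)$ in $O(1)$ variables. We learn this polynomial by list decoding and evaluate it at elements that are not braids.

**Hiding.** A random word contains many such subwords, and overwriting a few randomly chosen ones barely changes its distribution. We choose them so that the strands between them trace out a prescribed graph.

**Removing the other crossings.** Almost all crossings remain outside our control. Modulo a prime at which $t\equiv1$, every crossing is a plain swap of two strands. The crossings therefore act as $p$-adically small noise on the planted graph, and we protect the graph with an error-detecting encoding. This reveals the $p$-adic valuation of a #P-hard quantity, which is enough to compute the quantity.

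### 1.4 Organization of the Paper

Section 2 recalls the bracket and its tensor model. Sections 3, 4 and 5 carry out the three steps above. Section 6 combines them to prove Theorems 1.1 and 1.3. Section 7 proves Theorem 1.4, and Section 8 lists open problems.

## 2 Preliminaries

Fix an admissible $t$ together with $p$ and $v$. Constants may depend on $t$ and $\epsilon$.

### 2.1 Numbers

Let $\mathbb K$ be a number field containing the four fourth roots of $1/t$, and extend $v$ to it. Let $\mathcal O\subset\mathbb K$ be the valuation ring and $\pi$ a uniformizer, scaled so that $v(\pi)=1$. Both $2$ and $3$ are units of $\mathcal O$.

One of the fourth roots, which we call $A$, satisfies $A\equiv1\pmod\pi$. Put $d=-A^2-A^{-2}$. Then $d\equiv-2\pmod \pi$, so $d\notin\{0,\pm1\}$.

Roots of unity of order prime to $p$ stay distinct modulo $\pi$. So if $t$ is a root of unity, its order is a power of $p$.

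### 2.2 The bracket and the Temperley–Lieb algebra

We refer to [KL94] for background. The algebra $TL_k$ is spanned by crossingless diagrams on $k$ strands, and a closed loop has value $d$. Its generator $e_i$ is a cap followed by a cup on strands $i,i+1$. Braids map to $TL_k$ by $\sigma_i^{\pm1}\mapsto A^{\pm1}+A^{\mp1}e_i$. Diagrams run upward. The first letter of a word and the rightmost factor of a product are drawn lowest.

These rules assign a number, the *bracket*, to every closed diagram. Write $\langle w\rangle$ for the bracket of the closure of $w$. With $t^{1/2}=A^{-2}$ we have
$$V_w(t)=(-A^3)^{-\mathrm{writhe}}\,\langle w\rangle/d .$$
The other square root changes this by a known sign, so computing $V_w(t)$ is equivalent to computing $\langle w\rangle$. A diagram may contain boxes filled with elements of $TL_k$, and the bracket is linear in each box.

Let $W_k$ be the span, over $\overline{\mathbb Q}$, of the crossingless systems of cups on $k$ points. Call a vector of $W_k$ *null* if it gives bracket $0$ against every crossingless system of caps. Any closed diagram containing a null vector has bracket $0$. Let $X_k$ be the quotient of $W_k$ by the null vectors.

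**Theorem 2.1** ([FLW02]; [Kup11, Theorem 1.1 with $c=0$]). *Suppose that $t\neq0$ is not a root of unity, or that it has order $r\ge5$ with $r\ne6,10$. For even $k\ge4$, the image of the braid group $B_k$ is Zariski dense in $\mathrm{PGL}(X_k)$.*

This applies to every admissible $t$. It follows that the commutator subgroup $B_k'$, which consists of the braids of exponent sum zero, has Zariski dense image in $\mathrm{SL}(X_k)$.

Since $d\neq\pm1$, we have $TL_3\cong\mathbb K\oplus M_2(\mathbb K)$. Each $e_i$ has first coordinate $0$ and second coordinate of rank one. The two-dimensional module is $X_4$, on which $\sigma_3$ acts as $\sigma_1$ does. So $B_3'$ maps to pairs $(1,M)$, where $M$ ranges over a Zariski dense subgroup of $\mathrm{SL}_2$. For $M\in\mathrm{SL}_2$ and $1\le i\le10$, let $\iota_i(M)\in TL_{12}$ be the element $(1,M)$ placed on strands $i,i+1,i+2$.

### 2.3 The tensor model

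The bracket is also the value of a tensor network with a two-dimensional space on each strand. A cup and a cap carry the matrices
$$Y=\begin{pmatrix}0&1\\-A^{-2}&0\end{pmatrix},\qquad Y^{-1}=\begin{pmatrix}0&-A^2\\1&0\end{pmatrix}.$$
Indeed, a zigzag then gives the identity and a loop gives $\sum_{i,j}Y_{ij}(Y^{-1})_{ij}=d$. Cups, caps and crossings all have entries in $\mathcal O$.

The *classical* version of one of these tensors is obtained by setting $A=1$, which gives Penrose's calculus [Pen71]. Each tensor is congruent to its classical version modulo $\pi$. Classically a cup or cap is $\pm J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A classical crossing of either sign is $1+e_i$, which is the swap of the two tensor factors.

## 3 Short Braid Words Suffice for Interpolation

In this section we define a polynomial family of elements of $TL_{12}$ that reaches all the gadgets we need. We then show how to learn a polynomial on this family from its values at short words.

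### 3.1 Reaching the gadgets

Define
$$M(x,y,z)=\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Every $M\in\mathrm{SL}_2$ with $M_{12}\ne0$ has this form, with
$$x=(M_{22}-1)/M_{12},\qquad y=M_{12},\qquad z=(M_{11}-1)/M_{12}.\tag{1}$$

**Definition 3.** A *template* is a sequence $i_1,\dots,i_K$ in $\{1,\dots,10\}$. It defines the polynomial map
$$\Phi(\theta)=\iota_{i_1}(M(\theta_1))\cdots\iota_{i_K}(M(\theta_K)),$$
which has $3K$ variables and degree at most $3K$. The template *reaches* $g\in TL_{12}$ if there are a polynomial curve $\theta(\tau)$ with algebraic coefficients and an integer $c\ge0$ such that
$$\Phi(\theta(\tau))=\tau^cg+(\text{terms of lower degree in }\tau).$$

We use three kinds of gadget.

- The *switch* is $\sigma_1\sigma_2^{-1}$. It involves only positions $1,2,3$, and it carries position $1$ to position $2$.
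- The *turn* is $e_1$.
- For $\psi\in W_{12}$, a *$\psi$-gadget* closes the incoming strands with six adjacent caps and emits $\psi$ plus a null vector.

**Lemma 3.1.** *For every finite $\Psi\subset W_{12}$, one template reaches the switch, the turn, and a $\psi$-gadget for each $\psi\in\Psi$.*

*Proof.* The concatenation of two templates reaches products of the elements that they reach. Every template reaches $1$. So it suffices to reach each gadget by its own template.

Elementary matrices generate $\mathrm{SL}_2(\overline{\mathbb Q})$, so every $\iota_i(M)$ with algebraic $M$ can be reached. This includes the switch. The curve $M(0,\tau,0)$ reaches $(0,E_{12})\in TL_3$, where $E_{12}$ is a matrix unit. Every matrix of rank one equals $gE_{12}g'$ with $g,g'\in\mathrm{SL}_2$, so every $e_i$ can be reached.

Let $\Gamma\le\mathrm{SL}(X_{12})$ be generated by the groups $\iota_i(\mathrm{SL}_2(\overline{\mathbb Q}))$. A group generated by closed connected subgroups is closed [Bor91, Proposition 2.2]. By Schreier's lemma, $B_{12}'$ is generated by the braids $\sigma_1^j\sigma_l\sigma_1^{-j-1}$. For $l=2$ these lie in $B_3'$. For $l\ge3$ they equal $\sigma_l\sigma_1^{-1}$, which is a product of braids $\sigma_{i+1}\sigma_i^{-1}$. So $\Gamma$ contains the image of $B'_{12}$, and Theorem 2.1 gives $\Gamma=\mathrm{SL}(X_{12})$.

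Six adjacent cups are nonzero in $X_{12}$. If $\psi$ is not null, then some product $g$ of elements $\iota_i(M)$ maps these cups to $\psi$ in $X_{12}$. Then $g\,e_1e_3\cdots e_{11}$ is a $\psi$-gadget. If $\psi$ is null, we use $0$, which a constant curve reaches with $c=1$. ∎

Section 5.2 specifies a finite set $\Psi$ that does not depend on the input. We fix a template and curves for this set.

### 3.2 Patches

The pure braids have finite index in $B_3'$, so their image in $\mathrm{SL}_2$ is Zariski dense. By the Tits alternative [Tit72], there are pure words $a,b\in B_3'$ whose matrices freely generate a free group. Both have even length, so we can pad one with copies of $\sigma_1\sigma_1^{-1}$ to make the lengths equal.

The next lemma is an escape estimate of a known type [EMO05]. Much more general estimates appear in [BB25]. We include a proof that displays the dependence on the degree.

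**Lemma 3.2.** *Let $g$ be a product of $3\lambda$ independent uniform factors from $\{a,b\}$, and let $\rho=(4\lambda+1)2^{-\lambda}\le1$. If a polynomial $P$ of degree at most $\Delta$ is not identically zero on $\mathrm{SL}_2$, then $\Pr[P(g)=0]\le4\Delta\rho^{1/4}$.*

*Proof.* Let $s,s'$ be independent products of $\lambda$ factors. Each is uniform on $2^\lambda$ matrices. A proper algebraic subgroup of $\mathrm{SL}_2$ is virtually solvable, so it meets our free group in a cyclic group. That cyclic group has at most $4\lambda+1$ elements of word length at most $2\lambda$. Hence $s's^{-1}$ lies in any given proper algebraic subgroup with probability at most $\rho$.

Let $g_j$ be a product of $j\lambda$ random factors. Put $q_0=\rho$ and $q_j=(\rho+q_{j-1})^{1/2}$. We claim that for $j\le2$ and every variety $Z\subset\mathrm{SL}_2$ of dimension at most $j$,
$$\Pr[g_{j+1}\in Z]\le q_j\deg Z .$$
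Here $\deg Z$ is the sum of the degrees of the components, so we may assume that $Z$ is irreducible.

The case $j=0$ is clear. For $j\ge1$, Cauchy–Schwarz gives
$$\Pr[sg_j\in Z]^2\le\Pr[g_j\in s^{-1}Z\cap s'^{-1}Z].$$
The two translates coincide only if $s's^{-1}$ lies in the stabilizer of $Z$, which is a proper algebraic subgroup. Otherwise their intersection has dimension at most $j-1$, and it has degree at most $(\deg Z)^2$ by Bézout's inequality. So the right side is at most $\rho+q_{j-1}(\deg Z)^2$, which proves the claim.

The zero set of $P$ in $\mathrm{SL}_2$ has dimension at most $2$ and degree at most $2\Delta$, and $q_2\le2\rho^{1/4}$. ∎

Call a product of $3\lambda$ factors *regular* if its matrix has $M_{12}\ne0$. For large $\lambda$, at least half of the products are regular.

**Definition 4.** A *patch* is a word on $12$ strands obtained by choosing $K$ regular products and stacking them as in the template. Let $\mathcal P$ be the set of patches.

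All patches are pure, and they have a common length $\ell=\Theta(\lambda)$. By (1), a patch $y$ equals $\Phi(\theta(y))$ in $TL_{12}$ for an easily computed $\theta(y)\in\mathbb K^{3K}$.

### 3.3 Learning a polynomial from patches

Let $\mathcal R=\Psi\cup\{\text{switch},\text{turn}\}$ be the set of *roles*. A tuple $\mathbf y\in\mathcal P^{\mathcal R}$ has coordinates $\theta(\mathbf y)\in\mathbb K^\kappa$, where $\kappa=3K|\mathcal R|$ is a constant. The decoder below is Sudan's [Sud97], applied to random points.

**Lemma 3.3.** *There is a constant $c_1>0$ such that the following holds for large $\lambda$. Let $F\in\mathbb K[\theta_1,\dots,\theta_\kappa]$ have degree at most $D$, where $1\le D\le c_1\gamma^22^{\lambda/5}$. Suppose that we can draw independent samples $(\mathbf y,z)$ with $\mathbf y$ uniform and $\Pr[z=F(\theta(\mathbf y))]\ge\gamma$. Then we can output $F$ with probability $\Omega(\gamma)$, in time polynomial in $D$, $1/\gamma$ and the length of a sample.*

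*Proof.* We first show that every nonzero polynomial $P$ of degree at most $\Delta$ satisfies
$$\Pr[P(\theta(\mathbf y))=0]\le\Delta2^{-\lambda/5}.\tag{2}$$
For a polynomial in a single triple, substitute (1) and multiply by $M_{12}^\Delta$. The result has degree at most $2\Delta$ and is not identically zero on $\mathrm{SL}_2$. By Lemma 3.2, it vanishes at a random regular product with probability at most $16\Delta\rho^{1/4}$.

For general $P$, substitute the independent triples one at a time. At each step, apply this bound to one nonzero coefficient of the polynomial in the remaining triples. The total is $O(\Delta\rho^{1/4})$, which gives (2).

Let $\beta(\Delta)=\binom{\Delta+\kappa}{\kappa}$ and $B=\lceil2^{\kappa+2}/\gamma\rceil$. Draw $N=B\,\beta(BD)$ samples. By linear algebra, find a nonzero $Q(\theta,z)$ that vanishes on all of them and has degree at most $BD$ in $\theta$ and at most $B$ in $z$. It exists because there are more than $N$ unknown coefficients.

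Call a sample correct if $z=F(\theta(\mathbf y))$. Consider the space of polynomials in $\theta$ of degree at most $2BD$ that vanish on all correct samples drawn so far. While this space is nonzero, (2) shows that the next sample lowers its dimension with probability at least $\gamma-2BD2^{-\lambda/5}\ge\gamma/2$. The expected number of samples until the space is zero is therefore at most
$$(2/\gamma)\,\beta(2BD)\le(2^{\kappa+1}/\gamma)\,\beta(BD)\le N/2 .$$
So with probability at least $1/2$ the space is zero after $N$ samples.

The polynomial $Q(\theta,F(\theta))$ lies in this space. In that event it vanishes, and $z-F$ divides $Q$. Polynomials in a fixed number of variables over a fixed number field can be factored in polynomial time [Len87]. At most $B$ factors of $Q$ have the form $z-F'(\theta)$, and we output a random such $F'$. ∎

## 4 Random Braids Hide Small Graphs

Set $T=\lfloor n^{\min(\epsilon,1/2)}\rfloor$ and $\eta=1/1000$. Take the largest $\lambda$ for which the patch length satisfies $52^{3\ell}\le T^\eta$. Then $\lambda=\Theta(\log n)$ and $|\mathcal P|\le26^\ell\le T^\eta$. We modify only the first $(n-1)T\le L$ letters of $w$, which we call the *prefix*.

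### 4.1 Sites and skeletons

For $b\ge1$ with $13b+12<n$, *block* $b$ consists of the positions $13b+1,\dots,13b+12$. We call these its *slots* $1,\dots,12$. The block *owns* the generators $\sigma_{13b},\dots,\sigma_{13b+12}$, which are exactly the generators that touch its slots. No generator has two owners.

**Definition 5.** For each block, cut the subsequence of prefix letters that it owns into consecutive *chunks* of length $\ell$. A chunk is a *site* if it spells a patch on the slots of the block. The *skeleton* of $w$ records the block and the letter positions of every site, together with all letters outside the sites.

Replacing the content of a site by another patch preserves the skeleton. So, conditioned on the skeleton, the contents of the sites are independent and uniform in $\mathcal P$.

The other letters that occur during a site do not touch its block, so we can draw each site as a box. We name strands by their starting positions. Since patches are pure, the skeleton determines which strand passes through each slot of each site. It also determines the permutation of $w$.

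If the first chunk of a block is a site, we call it an *initial* site. Its strands are the ones that start in the block, and it is the lowest site on each of them.

**Lemma 4.1.** *With probability $1-n^{-\omega(1)}$, a deterministic polynomial-time procedure that reads only the skeleton finds the following.*

1. *A set $\mathcal C$ of $\lceil T^{1/10}\rceil$ initial sites and a set $U$ of $\lceil T^{1/2+\eta}\rceil$ strands.*
2. *For each strand $s$ of a site in $\mathcal C$, a set $E(s)$ of at least $T^{1/2-3\eta}$ non-initial sites that have $s$ in slot $1$. The $2|E(s)|$ strands in slots $2$ and $3$ of these sites are distinct and lie in $U$.*

*Proof.* Each estimate below fails with probability $n^{-\omega(1)}$, so we may take union bounds over strands and pairs of strands.

By the Chernoff bound, the prefix moves each strand at most $4T\le4\sqrt n$ times. Call a strand *central* if it starts in the middle half of the positions. Central strands stay far from both ends, and only central strands come near the middle. Formally, we stop each process below if one of its strands is moved more than $4T$ times.

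Put $R=\sqrt T\log n$. We use the following case of Freedman's inequality [Fre75]. Suppose that a supermartingale has bounded increments, each of which is nonzero with conditional probability $O(1/n)$. Then the probability that it gains $R$ during the prefix is $e^{-\Omega(\log^2n)}$.

*Displacement.* The position of a central strand is a martingale. So the strand stays within $R$ of its starting position.

*Two central strands share $O(R)$ sites.* Let $D_j$ be their distance after $j$ letters. It increases by one with probability $2/(n-1)$. If $D_j\ge2$, it decreases by one with the same probability. So for $\phi(D)=\sum_{i=1}^{11}\max(D-i,0)$, the drift of $\phi(D_j)$ is $\frac2{n-1}\mathbf 1[D_j\le11]$.

Let $N_j$ count the steps so far at which both strands are in the block that owns the next letter. Its drift is at most $\frac{13}{n-1}\mathbf 1[D_j\le11]$. Hence $N_j-\frac{13}2\phi(D_j)$ is a supermartingale of the above kind. The function $\phi$ is Lipschitz and $|D_j-D_0|\le2R$, so $N_j=O(R)$. Every shared site contributes to $N_j$.

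*A central strand is in slot $1$ of at least $T^{1-2\eta}$ non-initial sites.* Take $\lfloor T/\ell\rfloor$ disjoint intervals of $\ell(n-1)$ letters in the prefix. Suppose that the strand begins an interval at a position between $13b$ and $13b+12$. With probability at least $1/2$, blocks $b-1$ and $b$ together own at least $3\ell$ letters of the interval. Given their number, these letters are independent and uniform among $52$ choices.

One string of at most $3\ell$ such letters creates the desired site. It moves the strand to slot $1$ of block $b$, completes a chunk using between $1$ and $\ell$ letters that avoid slot $1$, and then spells a patch. So each interval succeeds with probability at least $T^{-\eta}/2$, whatever happened before. The Chernoff bound gives the claim.

*The construction.* Each of the $\lceil\sqrt T\rceil$ blocks nearest the middle owns at least $\ell$ letters. Their first chunks are sites independently, each with probability at least $T^{-\eta}$. Choose $\mathcal C$ among these sites, and let $U$ consist of the strands that start nearest the middle. By the displacement bound, $U$ contains every strand that shares a site with a strand of $\mathcal C$.

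Build each $E(s)$ greedily. Every site that we take excludes $O(R)$ others, so we obtain at least $T^{1-2\eta}/O(R)\ge T^{1/2-3\eta}$ sites. ∎

Call a skeleton *good* if the procedure succeeds. Let $N(s)\subseteq U$ be the set of strands in slot $2$ of the sites in $E(s)$. Let $s_j(x)$ be the strand in slot $j$ of a site $x$. The next lemma is an application of dependent random choice [FS11].

**Lemma 4.2.** *Given a good skeleton, we can find in polynomial time a set $\mathcal C'\subseteq\mathcal C$ of size at least $T^{0.03}$ such that*
$$|N(s_j(x))\cap N(s_j(x'))|\ge T^{1/4}$$
*for all $x,x'\in\mathcal C'$ and all slots $j$.*

*Proof.* Choose $u_1,\dots,u_{12}\in U$ independently and uniformly. Keep $x\in\mathcal C$ if $u_j\in N(s_j(x))$ for every $j$. Each $N(s)$ has density at least $T^{-5\eta}$ in $U$, so the expected number of kept sites is at least $T^{0.1-60\eta}=T^{0.04}$.

A pair that violates the conclusion is kept with probability at most $T^{1/4}/|U|$. The expected number of such kept pairs is at most $1$. Deleting one site from each leaves at least $T^{0.03}$ sites for some choice of $u_1,\dots,u_{12}$. We try all choices. ∎

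### 4.2 Planting a graph

Let $H$ be a graph with $m\le T^\eta$ vertices, each labeled by a role in $\Psi$. Suppose that its edges are properly colored with $1,2,3$. Color $c$ corresponds to the four slots $4c-3,\dots,4c$. Given a good skeleton, we *plant* $H$ as follows.

1. For each vertex in turn, choose a uniformly random new site of $\mathcal C'$ and give it the role of the vertex. Declare its strands *used*.
2. Go through each edge and each slot $j$ of its color. Let $s,s'$ be the strands in slot $j$ of the sites of the two endpoints.
   - Each $u\in N(s)\cap N(s')$ gives a *route*. It consists of the site of $E(s)$ and the site of $E(s')$ that have $u$ in slot $2$.
   - Choose uniformly among the routes that have no used strand in slot $2$ or $3$ of either site.
   - Give the lower site on $u$ the role switch and the upper site the role turn. Declare the strands in their slots $2$ and $3$ used.

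There are at most $6m$ routes to choose and at most $30m$ used strands. Each used strand excludes at most two routes from a given choice. So the procedure makes at most $7m$ choices, each among at least $T^{0.03}/2$ candidates. The candidates for a choice are disjoint from each other and from all previously chosen sites. In total at most $13m$ sites are chosen.

For $\mathbf y\in\mathcal P^{\mathcal R}$, let $w^{\mathbf y}$ be the word obtained by overwriting each chosen site with the patch for its role.

**Lemma 4.3.** *Fix $\mathbf y$ and condition on a good skeleton. The distributions of $w^{\mathbf y}$ and $w$ are within total variation distance $T^{-0.01}$.*

*Proof.* Let $w_i$ be the word in which only the first $i$ choices have been overwritten. Condition on the first $i-1$ choices, which do not depend on the contents of the sites. The next choice is among $N\ge T^{0.03}/2$ disjoint candidates with $k\in\{1,2\}$ sites each. In $w_{i-1}$ their contents are independent and uniform.

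The density of $w_i$ with respect to $w_{i-1}$ is
$$\frac1N\sum_{j=1}^N|\mathcal P|^k\,\mathbf 1[\text{candidate }j\text{ has the contents that would be written on it}].$$
It has mean $1$ and variance at most $|\mathcal P|^2/N$. So the two words are within distance $|\mathcal P|/(2\sqrt N)$. Summing over the choices gives at most $7T^{2\eta-0.015}\le T^{-0.01}$. ∎

**Lemma 4.4.** *Fill each chosen site with the gadget for its role. For every edge of $H$ and every slot $j$ of its color, the outgoing legs in slot $j$ of the two endpoints are joined by an arc that rises, passes through one cap, and descends.*

*Proof.* Say that the switch of the route lies on $s$. The arc follows $s$ up to the switch, moves to $u$, and follows $u$ up to the turn. From there it descends along $s'$.

It remains to check that no other gadget diverts it. A vertex gadget affects only its own twelve strands. A switch or turn affects only slots $1,2,3$. The coloring is proper, so each of $s,s'$ is in slot $1$ for only this route. The rule on used strands keeps $s,s',u$ out of every other affected slot. ∎

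## 5 Hard Networks Survive the Crossings

For a Boolean circuit $C$, let $\operatorname{gap}(C)=\sum_x(-1)^{C(x)}$. Its size $|C|$ counts inputs and gates. In this section we choose $H$ so that the bracket of the filled diagram has the same valuation as $\operatorname{gap}(C)$. Expansions of quantum invariants in powers of $t-1$ at prime roots of unity are familiar from Ohtsuki's work [Oht95]. Here we treat the terms of such an expansion as faults.

### 5.1 A fault-tolerant network

**Definition 6.** A *network* is a graph of maximum degree $3$ with a bit on each edge. Each vertex $x$ carries a function $f_x$ of its incident bits. The function is either *equality*, the indicator that all of the bits agree, or *sign*, which is $-1$ raised to their product. The *value* of the network is the sum of $\prod_xf_x$ over all settings of the bits.

Our construction combines additive secret sharing with repetition, as in Shor's code [Sho95]. The use of shares against a bounded number of probes is that of [ISW03].

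**Lemma 5.1.** *Given $C$ and $k\ge1$, we can build a network with the following properties in time $\mathrm{poly}(|C|,k)$.*

1. *Its value is $\operatorname{gap}(C)$ times a power of $2$.*
2. *Let $S$ be any set of at most $k$ vertices. Replace $S$, together with the edges inside it, by an arbitrary $\mathcal O$-valued function of the bits on the edges leaving $S$. The resulting value lies in $\operatorname{gap}(C)\cdot\mathcal O$.*

*Proof.* Introduce a variable $y_j$ for each gate, and write the condition that the gate is correct as a quadratic equation $q_j(x,y)=0$ over $\mathbb F_2$. Let $f=y_{\mathrm{out}}+\sum_jz_jq_j$. Summing over the variables $z_j$ shows that $\sum(-1)^f$ is $\operatorname{gap}(C)$ times a power of $2$.

Replace each variable of $f$ by a sum of $3k+1$ new variables, called *shares*. Write the resulting function $f'$ as a sum of multilinear monomials. Each has degree $1$, $2$ or $3$. If we fix any $3k$ or fewer shares, every variable of $f$ still has a free share. Therefore:

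$(\ast)$ After any such fixing, the sum of $(-1)^{f'}$ over the other shares is $\operatorname{gap}(C)$ times a power of $2$.

Let $q$ be $3k+2$ plus the number of monomials. Represent each share by $q$ *copies*. A copy is a path of $q-1$ equality vertices, one for each other copy of the same share. Join every two copies by an edge between their corresponding vertices.

For each monomial, add a sign vertex and join it to an end of one copy of each of its shares. Use each copy for at most one monomial. All degrees are at most $3$. The value is $\sum(-1)^{f'}$, which proves the first property.

For the second property, call a sign vertex together with its attached copies a *cell*. Each unattached copy is also a cell. Let $S'$ be the union of the cells that meet $S$. It contains at most $3k$ copies, which belong to a set $Q$ of at most $3k$ shares.

Every share has copies outside $S'$, and these copies are joined to each other. So in each nonzero term they carry one common bit. These bits determine every edge that has an endpoint outside $S'$. An edge leaving $S'$ carries the bit of a share in $Q$. Summing over the remaining edges therefore gives an $\mathcal O$-valued function of the bits in $Q$.

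The sign vertices outside $S'$ contribute $(-1)^{f'}$, except for monomials that involve only $Q$. So the value has the form $\sum(-1)^{f'}\varphi$, where $\varphi$ is $\mathcal O$-valued and depends only on $Q$. Now apply $(\ast)$. ∎

### 5.2 Encoding a bit in four strands

Let $b_0\in W_4$ be two adjacent cups and let $b_1\in W_4$ be two nested cups. Their classical tensors are $J_{i_1i_2}J_{i_3i_4}$ and $J_{i_1i_4}J_{i_2i_3}$.

Suppose that we contract leg $j$ of $b_x$ with leg $j$ of $b_{x'}$ through $J$, for $j=1,\dots,4$. Both tensors are $\mathrm{SL}_2$-invariant and $J\in\mathrm{SL}_2$, so the result is their standard inner product. These inner products form the matrix
$$G=\begin{pmatrix}4&-2\\-2&4\end{pmatrix}.$$
Its determinant is $12$, so it is invertible over $\mathcal O$.

Given a network, subdivide every edge once, and give each new vertex the function $f(x,x')=(G^{-2})_{xx'}$. The resulting graph $H$ is bipartite and has maximum degree $3$. By Kőnig's theorem we can properly color its edges with three colors in polynomial time. Label a vertex that carries the function $f$ by
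$$\psi=\sum_xf(x)\,b_{x_1}\otimes b_{x_2}\otimes b_{x_3}\in W_{12}.$$
Here $x_c$ is the bit on the edge of color $c$, and $x_c=0$ if there is no such edge. Only finitely many labels can occur, and they form the set $\Psi$ of Section 3.

**Lemma 5.2.** *Let $H$ come from Lemma 5.1 with $k=4h$. Plant $H$ in a word with a good skeleton, and fill the chosen sites with their gadgets. The bracket $Z$ of the closed diagram lies in $\mathcal O$ and satisfies*
$$Z\equiv u\cdot\operatorname{gap}(C)\pmod{\pi^h}$$
*for a unit $u$ of $\mathcal O$.*

*Proof.* Null vectors contribute nothing, so we may assume that each $\psi$-gadget emits exactly $\psi$. Treat the cups of missing colors as ordinary cups. The diagram then consists of vertex tensors, the arcs of Lemma 4.4, and closed curves. The arcs and curves may cross each other in any way.

Write every vertex, crossing, cup and cap tensor as its classical version plus $\pi$ times an error tensor over $\mathcal O$. By multilinearity,
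$$Z=\sum_{\mathcal F}\pi^{|\mathcal F|}Z_{\mathcal F},$$
where $Z_{\mathcal F}$ uses the error tensors on the set $\mathcal F$ and the classical tensors elsewhere.

In $Z_\emptyset$ all crossings are swaps. Each closed curve contributes $\pm2$, and each arc contributes $\pm J$. So each edge of $H$ contributes $\pm G$, and each edge of the network contributes $\pm GG^{-2}G=\pm I$. By the first property in Lemma 5.1, $Z_\emptyset=\pm2^j\operatorname{gap}(C)$ for some $j$.

Now let $0<|\mathcal F|<h$. Expand the error tensor of each crossing in $\mathcal F$ as a sum of tensor products of two matrices over $\mathcal O$, one on each strand through the crossing. In each resulting term, every closed curve contributes an element of $\mathcal O$. Every arc contributes a matrix over $\mathcal O$, and this matrix is $\pm J$ unless the arc meets $\mathcal F$.

Call an edge of the network *damaged* if its subdivision vertex lies in $\mathcal F$ or one of its eight arcs meets $\mathcal F$. Let $S$ consist of the network vertices in $\mathcal F$ and both endpoints of every damaged edge. Then $|S|\le4|\mathcal F|\le k$.

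Every edge with an endpoint outside $S$ is undamaged. An edge with both endpoints outside $S$ acts as it does in $Z_\emptyset$. An edge leaving $S$ delivers to $S$ a vector over $\mathcal O$ that depends only on the bit at its outer endpoint. Contracting these vectors with all the tensors inside $S$ gives an $\mathcal O$-valued function of those bits. By the second property in Lemma 5.1, $Z_{\mathcal F}\in\operatorname{gap}(C)\cdot\mathcal O$.

It follows that $Z\equiv(\pm2^j+\pi\xi)\operatorname{gap}(C)\pmod{\pi^h}$ for some $\xi\in\mathcal O$. The first factor is a unit. ∎

## 6 The Jones Polynomial is Hard on Average

We first use the average-case algorithm to guess valuations. We then turn these guesses into exact counts. Write $v_p$ for the usual $p$-adic valuation on the integers.

**From braids to valuations.**

**Lemma 6.1.** *There is a constant $c_2>0$ such that the following holds whenever the hypothesis of Theorem 1.1 holds with $\delta\le c_2$. Given a circuit $C$ with $|C|\le n^{c_2}$ and $\operatorname{gap}(C)\ne0$, we can output $v_p(\operatorname{gap}(C))$ with probability $\Omega(n^{-2\delta})$ in time $\mathrm{poly}(n)$.*

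*Proof.* Put $h=v(p)|C|+1$, so that $v(\operatorname{gap}(C))<h$. Build $H$ as in Lemma 5.2. It has $m=|C|^{O(1)}$ vertices. Let $D=39Km$ and $\gamma=n^{-\delta}/4$. Both $T$ and $2^\lambda$ are $n^{\Omega(1)}$. So for small $c_2$ and large $n$,
$$m\le T^\eta,\qquad D\le c_1\gamma^22^{\lambda/5},\qquad T^{-0.01}\le\gamma .$$

Sample $w\sim\mathcal B(n,L)$. If its skeleton is not good, give up. Otherwise plant $H$. Give each role $r$ its own $3K$ variables $\theta^{(r)}$, and put $\Phi(\theta^{(r)})$ in every chosen site of that role. The bracket is now a polynomial $F$ of degree at most $D$, and
$$F(\theta(\mathbf y))=\langle w^{\mathbf y}\rangle\quad\text{for all }\mathbf y\in\mathcal P^{\mathcal R}.$$

Let $\mathbf y$ be uniform. By Lemmas 4.1 and 4.3, the probability that the skeleton is good and the assumed algorithm is correct on $w^{\mathbf y}$ is at least
$$n^{-\delta}-T^{-0.01}-n^{-\omega(1)}\ge2\gamma .$$
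So, with probability at least $\gamma$ over $w$ and the planting, the algorithm is correct with probability at least $\gamma$ over $\mathbf y$ and its coins. In that case Lemma 3.3 recovers $F$ with probability $\Omega(\gamma)$.

Substitute the curves of Lemma 3.1 into $F$. They are defined over a fixed number field. Each chosen site now holds $\tau^c$ times its gadget, plus lower terms, where $c$ depends on the role. Let $c^*$ be the sum of these exponents over the chosen sites. By multilinearity, the coefficient of $\tau^{c^*}$ is the bracket $Z$ of Lemma 5.2. That lemma gives $v(Z)=v(\operatorname{gap}(C))$, so we output $v(Z)/v(p)$. ∎

Repeat this procedure $\mathrm{poly}(n)$ times and keep the frequent answers. We obtain a list of at most $\Lambda=O(n^{2\delta})$ numbers that contains $v_p(\operatorname{gap}(C))$, except with probability $2^{-n}$.

**From valuations to counts.** Let $\#C$ be the number of satisfying assignments of $C$. The second half of the next proof is the pruning argument of Cai and Hemachandra [CH89].

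**Lemma 6.2.** *Suppose that an oracle, given a circuit with nonzero gap, lists at most $\Lambda$ numbers that include the $p$-adic valuation of the gap. Then $\#C$ can be computed in expected time $(|C|\Lambda)^{O(1)}$, using queries of size $(|C|\Lambda)^{O(1)}$.*

*Proof.* We first find a list of at most $\Lambda$ integers that contains $g=\#C$. Suppose that we have at most $\Lambda$ candidates for $g\bmod p^{k-1}$. Extend them in all ways to distinct candidates $a_1,\dots,a_r\in[0,p^k)$ for $g\bmod p^k$, where $r\le p\Lambda$. Put
$$h_i=(g-a_i)^2+p^{2k-1}>0 .$$
If $a_j$ is the correct candidate, then
$$v_p(h_i)=\alpha_{ij}:=\min\{2v_p(a_j-a_i),\,2k-1\}.$$

The number $\alpha_{ij}$ is odd exactly when $i=j$, so the vectors $(\alpha_{ij})_i$ are distinct. Choose weights $\omega_i\in\{1,\dots,r^2\}$ for which the $r$ sums $\sum_i\omega_i\alpha_{ij}$ are distinct. Random weights work with probability at least $1/2$, and we can check them. Then $v_p(\prod_ih_i^{\omega_i})$ determines $j$.

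Gaps of circuits are closed under sums, differences and polynomially long products [FFK94]. So, up to a power of $2$, this product is the gap of a circuit that we can build in time $\mathrm{poly}(|C|,k,r)$. One query therefore leaves at most $\Lambda$ candidates. At $k=|C|+1$ we have a list for $g$ itself.

Several counts can be packed into disjoint ranges of the binary digits of one count. So for any tuple of circuits, we can also list at most $\Lambda$ vectors that include its vector of counts.

Now fix the inputs of $C$ one at a time. At stage $j$ we keep a tuple of at most $\Lambda$ restrictions of $C$, each with its first $j$ inputs fixed. We also keep a table that assigns integers to at most $\Lambda$ vectors and assigns $\#C$ to the true vector of counts. At stage $0$ the tuple is $(C)$, and the table is the identity on our list for $\#C$.

To advance, split each restriction on the next input and obtain a list of count vectors for the new tuple. Each vector determines a vector for the old tuple. Discard it if that vector is not in the table, and otherwise let it inherit the table entry. At most $\Lambda$ vectors survive, so at most $\Lambda$ coordinates suffice to distinguish them. Keep only those coordinates.

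At the last stage all inputs are fixed. We evaluate the restrictions directly and look up $\#C$ in the table. ∎

**Reminder of Theorem 1.1.** *For admissible $t$ and polynomial length $L\ge n^{1+\epsilon}$, there is a $\delta>0$, depending only on $t$ and $\epsilon$, such that computing $V_w(t)$ in polynomial time with probability $n^{-\delta}$ over $\mathcal B(n,L)$ implies $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.*

*Proof.* Given $C$, run Lemma 6.2 with the lists obtained from Lemma 6.1. The queries have size $(|C|n^{2\delta})^{O(1)}$, where the exponent does not depend on $\delta$. Choose $\delta\le c_2$ small enough, and let $n$ be an even number that is a large enough polynomial in $|C|$. Then every query has size at most $n^{c_2}$. With high probability all the lists are correct, so we compute $\#C$ in randomized polynomial time. ∎

**Reminder of Theorem 1.3.** *For plat closures and $L\ge n^5$, the same conclusion holds when the closure is conditioned on being a knot.*

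*Proof.* Whether the closure is a knot depends only on the permutation of $w$, and hence only on the skeleton. For a uniform permutation, the probability of a knot is
$$\prod_{j=2}^{n/2}\frac{2j-2}{2j-1}\ge\frac1{n-1}.$$
The probability is the same for both parities, because exchanging the two ends of a cup preserves the event.

The walk by random adjacent transpositions is bipartite and has spectral gap $\Omega(n^{-3})$ [Bac94]. After $L\ge n^5$ steps, its distance from the uniform distribution on one parity class is at most $\sqrt{n!}\,e^{-\Omega(n^2)}$. So the closure is a knot with probability at least $1/(2n)$.

We can therefore sample the conditioned word by rejection, and Lemma 4.1 still fails with probability $n^{-\omega(1)}$. Lemma 4.3 holds for each good skeleton separately, and overwriting preserves the skeleton. The rest of the proof is unchanged. ∎

## 7 Short Braids are Easy on Average

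**Reminder of Theorem 1.4.** *With probability $1-o(1)$ over $w\sim\mathcal B(n,L)$, the value $V_w(t)$ can be computed in time $2^{O(L/n+\log n)}$.*

*Proof.* By the Chernoff bound, with probability $1-o(1)$ every generator occurs $O(L/n+\log n)$ times. In the tensor model, give index $i$ to each crossing, plat cup and plat cap on positions $i,i+1$. In a trace closure, each closing arc is just a matrix on an edge at one position.

Every edge joins tensors whose indices differ by at most one. Contract the tensors in order of their indices. At all times only $O(L/n+\log n)$ edges are open, and all entries have $\mathrm{poly}(n,L)$ bits. ∎

## 8 Future Work

**Approximation.** Our reduction needs exact values, both to interpolate and to read a $p$-adic valuation. The Mann–Bremner conjecture for constant relative error remains open.

**Other evaluation points.** We use a prime at which the crossings become swaps, and we need $2$ and $3$ to be invertible there. Is the Jones polynomial #P-hard on average at every point where it is #P-hard in the worst case? The smallest order of a root of unity that we miss is $8$. At order $35$ no prime makes the crossings trivial, so a different idea seems necessary.

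**Other random knots.** Sections 3 and 5 use little about the distribution. Can the planting of Section 4 be carried out in a uniformly random knot diagram?

## References

[AA13] S. Aaronson and A. Arkhipov. The computational complexity of linear optics. *Theory of Computing* 9, 2013.

[AJL09] D. Aharonov, V. Jones and Z. Landau. A polynomial quantum algorithm for approximating the Jones polynomial. *Algorithmica* 55, 2009.

[Bac94] R. Bacher. Valeur propre minimale du laplacien de Coxeter pour le groupe symétrique. *J. Algebra* 167, 1994.

[BB25] O. Becker and E. Breuillard. Uniform spectral gaps, non-abelian Littlewood–Offord and anti-concentration for random walks. arXiv:2512.15364.

[BBB19] E. Boix-Adserà, M. Brennan and G. Bresler. The average-case complexity of counting cliques in Erdős–Rényi hypergraphs. *FOCS*, 2019.

[BFNV19] A. Bouland, B. Fefferman, C. Nirkhe and U. Vazirani. On the complexity and verification of quantum random circuit sampling. *Nature Physics* 15, 2019.

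[Bor91] A. Borel. *Linear Algebraic Groups*, second edition. Springer, 1991.

[CH89] J.-Y. Cai and L. Hemachandra. Enumerative counting is hard. *Information and Computation* 82, 1989.

[CPS99] J.-Y. Cai, A. Pavan and D. Sivakumar. On the hardness of permanent. *STACS*, 1999.

[DLV20] M. Dalirrooyfard, A. Lincoln and V. Vassilevska Williams. New techniques for proving fine-grained average-case hardness. *FOCS*, 2020.

[EMO05] A. Eskin, S. Mozes and H. Oh. On uniform exponential growth for linear groups. *Invent. Math.* 160, 2005.

[Eve17] C. Even-Zohar. Models of random knots. arXiv:1711.10470.

[FFK94] S. Fenner, L. Fortnow and S. Kurtz. Gap-definable counting classes. *J. Comput. Syst. Sci.* 48, 1994.

[FLW02] M. Freedman, M. Larsen and Z. Wang. The two-eigenvalue problem and density of Jones representation of braid groups. *Comm. Math. Phys.* 228, 2002.

[Fre75] D. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3, 1975.

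[FS11] J. Fox and B. Sudakov. Dependent random choice. *Random Structures & Algorithms* 38, 2011.

[GK18] D. Gamarnik and E. Kızıldağ. Computing the partition function of the Sherrington–Kirkpatrick model is hard on average. arXiv:1810.05907.

[ISW03] Y. Ishai, A. Sahai and D. Wagner. Private circuits: securing hardware against probing attacks. *CRYPTO*, 2003.

[JVW90] F. Jaeger, D. Vertigan and D. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108, 1990.

[KL94] L. Kauffman and S. Lins. *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*. Princeton University Press, 1994.

[Kup11] G. Kuperberg. Denseness and Zariski denseness of Jones braid representations. *Geom. Topol.* 15, 2011. arXiv:0909.1881.

[Kup15] G. Kuperberg. How hard is it to approximate the Jones polynomial? *Theory of Computing* 11, 2015.

[Len87] A. K. Lenstra. Factoring multivariate polynomials over algebraic number fields. *SIAM J. Comput.* 16, 1987.

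[Lip91] R. Lipton. New directions in testing. In *Distributed Computing and Cryptography*, AMS, 1991.

[MB17] R. Mann and M. Bremner. On the complexity of random quantum computations and the Jones polynomial. arXiv:1711.00686.

[Mov23] R. Movassagh. The hardness of random quantum circuits. *Nature Physics* 19, 2023.

[Oht95] T. Ohtsuki. A polynomial invariant of integral homology 3-spheres. *Math. Proc. Cambridge Philos. Soc.* 117, 1995.

[Pen71] R. Penrose. Applications of negative dimensional tensors. In *Combinatorial Mathematics and its Applications*, Academic Press, 1971.

[Sho95] P. Shor. Scheme for reducing decoherence in quantum computer memory. *Phys. Rev. A* 52, 1995.

[Sud97] M. Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. *J. Complexity* 13, 1997.

[Tit72] J. Tits. Free subgroups in linear groups. *J. Algebra* 20, 1972.
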